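# Capacity of continuous-time fading channels in the presence of delay and Doppler spread

Claude

*Autonomous unpublished manuscript*

We determine the capacity pre-log of continuous-time multi-antenna Gaussian fading channels with a diffuse delay profile and Doppler tails of order $|\nu|^{-\gamma}$, when neither side knows the fading. For inputs of bandwidth $B$ it equals $rB/\gamma$, where $r$ is an explicit rank that can be as large as $\min(M,N^2)$ for $M$ transmit and $N$ receive antennas. The optimal scheme writes the message into the local covariance of the output and recovers it by pre-averaging. We also find the exact loss caused by a limited sampling rate, and the pre-log regions of the multiple access and broadcast channels.

## 1. Introduction

Radio propagation is usually described by a random linear system that spreads the signal both in time and in frequency. In the model of Bello [1] and Kennedy [12] the receiver observes

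$$Y_t=\int_0^t\int_{\mathbb R}\mathsf h(s,\tau)\,x(s-\tau)\,d\tau\,ds+W_t. \tag{1.1}$$

Here $x$ is an input of bandwidth $B$ and power $P$, and $W$ is a Brownian motion. The Gaussian field $\mathsf h$ is stationary in the time $s$ and uncorrelated in the delay $\tau$. A basic question is how the capacity $\mathcal C(P)$ grows when only the law of $\mathsf h$ is known. The first-order answer is the *pre-log* $\lim_{P\to\infty}\mathcal C(P)/\log P$.

For discrete-time analogues of (1.1) the known answers are pessimistic. Lapidoth and Moser [15] have shown that, without delay spread, the capacity grows only like $\log\log P$ if the fading cannot be predicted perfectly from its past. This holds for any number of antennas. Under a peak constraint, Lapidoth [14] has identified the single-antenna pre-log as the measure of the set on which the spectral density of the fading vanishes. With an exponential delay profile the capacity is even bounded (see Koch and Lapidoth [13]). In all these settings the pre-log for Gauss–Markov fading is zero.

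However, fading widens the spectrum of the signal, so that samples taken at the symbol rate are not sufficient in (1.1). Durisi, Morgenshtern and Bölcskei [6] have obtained a lower bound for the continuous-time model. It is close to the capacity without fading over a wide but bounded range of powers, and it does not determine the limit. Dörpinghaus, Koliander, Durisi, Riegler and Meyr [5] have pointed out that pre-logs were known only for discrete-time or symbol-sampled channels. They proved that oversampling raises the pre-log of a block-fading channel without delay spread. For Wiener phase noise, Ghozlan and Kramer [9] have obtained logarithmic lower bounds with a sampling rate that grows with $P$. As far as we know, it has remained open whether the capacity of (1.1) grows logarithmically, even for one antenna, Gauss–Markov fading and an exponential delay profile.

In this paper we solve the problem for diffuse delay profiles and power-law Doppler tails. In the example just mentioned we obtain $\mathcal C(P)\sim\frac B2\log P$. Our starting point is the method by which Podolskij and Vetter [18] estimate volatility under microstructure noise. They average the data over blocks whose length balances signal and noise, take powers of the averages and remove the bias due to the noise. We let the transmitter modulate the "volatility" of the output, and we use their method as the decoder. The larger part of the work is the converse, which shows that no other feature of the input contributes to the pre-log.

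Several other ingredients have precedents. Signalling by energy has been studied for large arrays by Chowdhury, Manolakos and Goldsmith [3]. Mecozzi and Shtaif [16] exploit the fact that the intensity of a band-limited signal has as many degrees of freedom as the signal. That an $N\times N$ covariance matrix can resolve of the order of $N^2$ sources is known from Pal and Vaidyanathan [17] and from Fengler, Haghighatshoar, Jung and Caire [8]. Bounding a mutual information by a covering in Kullback–Leibler divergence is the device of Yang and Barron [20].

The model and the statistics are introduced in Section 2, and the results are stated in Section 3. Section 4 evaluates them for some standard channels, and Section 5 lists questions that remain open. All proofs are collected in the Appendix.

## 2. Basic notations and definitions

We write $\hat u(f)=\int u(t)e^{-2\pi\mathrm ift}dt$ and $\langle\nu\rangle=(1+\nu^2)^{1/2}$. A star denotes the adjoint, and $\preceq$ is the order of Hermitian matrices.

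An *input* for the horizon $T$ is a vector $x=(x_1,\dots,x_M)$ of functions in $L^2(\mathbb R)$ with

$$\operatorname{supp}\hat x_m\subset[-B/2,B/2],\qquad \int_{\mathbb R}|x_m(t)|^2dt\le PT. \tag{2.1}$$

The receiver observes $Y_t=\int_0^tZ_s\,ds+W_t$ for $0\le t\le T$. Here $W$ is a circular Brownian motion in $\mathbb C^N$ with $EW_tW_t^*=tI$, and $Z$ is an independent centred circular Gaussian process with

$$EZ_tZ_s^*=\sum_{m=1}^M\iint e^{2\pi\mathrm i\nu(t-s)}x_m(t-\tau)\overline{x_m(s-\tau)}\,\Omega_m(\tau,\nu)\,d\tau\,d\nu. \tag{2.2}$$

This is the precise form of (1.1). The positive semidefinite $N\times N$ matrix $\Omega_m(\tau,\nu)$ is the *scattering function* of the $m$th transmit antenna. Different transmit antennas fade independently, whereas the receive antennas may be correlated.

A rate $\mathsf R$ is achievable if there are codes with at least $e^{\mathsf RT}$ inputs whose average error probability tends to zero as $T\to\infty$. The capacity $\mathcal C(P)$ is the supremum of the achievable rates.

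The following two conditions are in force throughout.

**(A):** There are $\gamma>1$, a function $\kappa\ge0$ in $L^2\cap L^\infty$ and positive semidefinite matrices $R_m(\tau)$ such that, with $S(\nu)=\langle\nu\rangle^{-\gamma}$,

$$(1+\kappa(\nu))^{-1}S(\nu)R_m(\tau)\preceq\Omega_m(\tau,\nu)\preceq(1+\kappa(\nu))S(\nu)R_m(\tau).$$

**(D):** There is a constant $K$ such that, for all $m$, all $j\in\mathbb Z$ and almost all $\tau\in[j,j+1]$,

$$\|R_m(\tau)\|\le Ke^{-|\tau|/K},\qquad R_m(\tau)\preceq K\int_j^{j+1}R_m(s)\,ds.$$

Condition (A) fixes the Doppler tail without requiring $\Omega_m$ to factorise. Condition (D) says that the delay profile is diffuse. It holds for exponential profiles and for all bounded profiles with compact support. Neither spread is assumed to be small.

For $\mathcal M\subset\{1,\dots,M\}$ we set

$$r(\mathcal M)=\max_{f\in\mathbb R}\ \dim_{\mathbb C}\operatorname{span}\{\hat R_m(f):m\in\mathcal M\},\qquad r=r(\{1,\dots,M\}). \tag{2.3}$$

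By (D) the functions $\hat R_m$ are analytic, so the maximum is attained at all but finitely many $f\in[0,B]$. The role of the spot volatility is played by the matrix

$$V(t)=\sum_{m=1}^M\int R_m(\tau)\,|x_m(t-\tau)|^2\,d\tau. \tag{2.4}$$

To estimate it we fix an integer $q\ge2\gamma+2$ and a real weight function $g=g_0^{(q)}$, where $g_0\in C_c^\infty(0,1)$ and $\int g^2=1$. For a block length $h$ with $T/h\in\mathbb N$ we define

$$\bar Y_l=\int g_l(t)\,dY_t,\qquad g_l(t)=h^{-1/2}g(t/h-l),\qquad 0\le l<T/h.$$

For a matrix-valued function $\psi$ our statistic is

$$MRV(\psi)=\frac1{c_h}\sum_l\operatorname{tr}\Big((\bar Y_l\bar Y_l^*-I)\int_{lh}^{(l+1)h}\psi(t)\,dt\Big), \tag{2.5}$$

where

$$c_h=Ph\int S(\nu)|\hat g(h\nu)|^2d\nu=Ph^\gamma\int(h^2+\xi^2)^{-\gamma/2}|\hat g(\xi)|^2d\xi\asymp Ph^\gamma\qquad(h\le1). \tag{2.6}$$

This is a weighted matrix version of the modulated realised volatility of Podolskij and Vetter [18]. General weights are due to Jacod, Li, Mykland, Podolskij and Vetter [11]. Weights with vanishing moments are a standard tool for smoother processes (see Istas and Lang [10]).

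The noise part of $\bar Y_l$ has variance of order one and the signal part has variance of order $Ph^\gamma$. The two are balanced for $h=P^{-1/\gamma}$. When $\gamma=2$, the power $P$ thus corresponds to the sample size $n$ in [18].

## 3. Asymptotic theory

### 3.1. Accuracy of the pre-averaged statistics

A decoder has to estimate of the order of $T$ functionals of $V$ at once. The first result provides a bound of this kind.

**Proposition 1.** *Assume that $|x_m(t)|^2\le P$ for all $m,t$ and that $P^{-1/\gamma}\le h\le1$. Let $\psi_1,\dots,\psi_n$ satisfy $n\le K_0T$ and $\sum_\alpha\|\psi_\alpha(t)\|\le K_0$ for all $t$. Then*

$$\mathbb P\Big(\sum_{\alpha=1}^n\Big|MRV(\psi_\alpha)-\frac1P\int_0^T\operatorname{tr}(\psi_\alpha V)\,dt\Big|>CT\sqrt h\Big)\le\frac CT, \tag{3.1}$$

*where $C$ depends only on the channel, $B$, $g$ and $K_0$.*

### 3.2. The pre-log

We now state the main result.

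**Theorem 2.** *Under* (A) *and* (D),

$$\lim_{P\to\infty}\frac{\mathcal C(P)}{\log P}=\frac{rB}{\gamma}. \tag{3.2}$$

*The limit is unchanged if the inputs must also satisfy $|x_m(t)|^2\le P$.*

The formula can be read as follows. The functions $|x_m|^2$ have spectrum in $[-B,B]$, so $V$ has $2rB$ real degrees of freedom per unit time. By Proposition 1 each of them can be measured with relative error $P^{-1/(2\gamma)}$, and so it carries $(2\gamma)^{-1}\log P$ nats. For $\gamma=2$ this error corresponds to the rate $n^{-1/4}$ of volatility estimation.

**Remark 1.** The law of $Y$ depends on $x$ through much more than $V$, and $V$ may be nearly singular. The converse has to deal with both facts. It shows that, once $V$ is known to the accuracy above, a description of $x$ with $\varepsilon\log P$ further nats per unit time determines the law of $Y$ up to a bounded divergence per unit time.

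#### 3.2.1. Receivers with a limited sampling rate

Let $\mathcal C_\beta(P)$ be the capacity when the decoder sees only $NP^\beta T$ or fewer linear measurements $\int_0^T\varphi_i^*dY$. The functions $\varphi_i\in L^2([0,T];\mathbb C^N)$ are deterministic and may be optimised together with the code.

**Theorem 3.** *Under* (A) *and* (D) *we have, for every $\beta>0$,*

$$\lim_{P\to\infty}\frac{\mathcal C_\beta(P)}{\log P}=rB\min(\beta,1/\gamma). \tag{3.3}$$

**Remark 2.** Letting $\beta\to0$, we see that every linear discretisation with a fixed sampling rate has pre-log zero. This reconciles Theorem 2 with the discrete-time results. It also shows that no lower bound based on such a discretisation, like the one in [6], can detect the growth in (3.2).

#### 3.2.2. Several users

In the *multiple access channel* each transmit antenna belongs to a separate user with an independent message. In the *broadcast channel* one transmitter controls all $M$ antennas and sends independent messages to $N$ users, each of whom observes one coordinate of $Y$. In both cases the *pre-log region* is the closure of the set of vectors $d\ge0$ such that the rate vector $d\log P$ is achievable for all large $P$. For $\mathcal N\subset\{1,\dots,N\}$ we put

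$$\tilde r(\mathcal N)=\max_f\ \operatorname{rank}\big(\hat R_m(f)_{nn}\big)_{n\in\mathcal N,\,1\le m\le M}.$$

**Theorem 4.** *Assume* (A) *and* (D).

1. *The pre-log region of the multiple access channel consists of all $d\ge0$ with $\sum_{m\in\mathcal M}d_m\le r(\mathcal M)B/\gamma$ for every $\mathcal M$.*
2. *The pre-log region of the broadcast channel consists of all $d\ge0$ with $\sum_{n\in\mathcal N}d_n\le\tilde r(\mathcal N)B/\gamma$ for every $\mathcal N$.*

## 4. Examples

### 4.1. Channel models

Gauss–Markov fading corresponds to

$$\Omega_m(\tau,\nu)=\frac{R_m(\tau)}{\lambda_m(\tau)^2+(\nu-\nu_m(\tau))^2}.$$

If $\lambda_m$, $1/\lambda_m$ and $\nu_m$ are bounded, then (A) holds with $\gamma=2$ and $\kappa(\nu)=C/\langle\nu\rangle$. A Butterworth spectrum of order $k$ gives $\gamma=2k$.

Suppose that $R_m(\tau)=p_m(\tau)\rho_m$ with probability densities $p_m$. Then $r$ is the dimension of the span of $\rho_1,\dots,\rho_M$. For uncorrelated receive antennas, $\rho_m=I$ and $r=1$. If $\rho_m=a_ma_m^*$ with $a_m=(1,z_m,\dots,z_m^{N-1})^\top$ and distinct $z_m$ on the unit circle, as for a uniform linear array, a Vandermonde determinant gives $r=\min(M,2N-1)$. For Lebesgue almost all vectors $a_m$ we have $r=\min(M,N^2)$, because the matrices $aa^*$ span $\mathbb C^{N\times N}$.

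### 4.2. Results

**Table 1.** The pre-log per unit bandwidth given by Theorem 2

| $M$ | $N$ | Receive correlation | $\gamma=2$ | $\gamma=4$ | $\min(M,N)$ |
|---|---|---|---|---|---|
| 1 | 1 | – | 1/2 | 1/4 | 1 |
| 16 | 4 | none | 1/2 | 1/4 | 4 |
| 16 | 4 | uniform linear array | 7/2 | 7/4 | 4 |
| 16 | 4 | generic | 8 | 4 | 4 |

The last column of Table 1 is the usual benchmark for a symbol-sampled channel whose fading is *known* to the receiver (see Telatar [19]). The last row exceeds it, which is possible because the output is not band-limited.

For a broadcast channel with $M=N$ and $R_m(\tau)_{nn}=\lambda_{nm}p(\tau)$, where the matrix of path gains $(\lambda_{nm})$ is invertible, every user obtains $B/\gamma$ at the same time. The sum therefore grows linearly in $N$ although nobody knows the fading. In discrete time, by contrast, the sum is at most one per symbol when the transmitter knows the fading only to finite precision (see Davoodi and Jafar [4]).

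## 5. Conclusions and directions for future research

Under (A) and (D), communication at high power is to first order a problem of volatility estimation, and pre-averaging solves it optimally. Our theorems do not cover correlated transmit antennas, for which $V$ also involves the products $x_m\bar x_{m'}$. Nor do they cover delay profiles with atoms, or Doppler spectra without a power-law tail. It would also be useful to find the second-order term in (3.2), since it decides at which power the logarithmic growth becomes visible.

## Appendix

Constants $C$ may depend on the channel, on $B$, on fixed auxiliary functions and on the parameter $\varepsilon$ below. They never depend on $P$, $T$, $h$, the level $A$ or the input. Derivatives are written $F^{(k)}$. The operator norm is $\|\cdot\|$ and the Hilbert–Schmidt norm is $\|\cdot\|_{HS}$.

By (A) we can write $\Omega_m=S R_m^{1/2}Q_mR_m^{1/2}$ with $(1+\kappa(\nu))^{-1}I\preceq Q_m(\tau,\nu)\preceq(1+\kappa(\nu))I$, taking $Q_m$ to be the identity on the kernel of $R_m$. Let $\mathcal E=L^2(\mathbb R;\mathbb C^N)^M$, and let $Q(\nu)$ act on $\mathcal E$ by multiplication with the $Q_m(\cdot,\nu)$. Then $\|Q(\nu)-I\|\le\kappa(\nu)$. Define $G(t):\mathcal E\to\mathbb C^N$ by

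$$G(t)y=\sum_m\int x_m(t-\tau)R_m(\tau)^{1/2}y_m(\tau)\,d\tau,$$

so that $V=GG^*$.

Functions of $t$ act on vector-valued $L^2(\mathbb R)$ by multiplication. Functions of $\nu$, such as $S$, $Q$ and $J=S^{1/2}$, act as Fourier multipliers. Functions on $[0,T]$ are extended by zero, and identities between covariance operators are understood on $L^2([0,T];\mathbb C^N)$. With these conventions (2.2) gives

$$E\Big|\int_0^T\varphi^*dY\Big|^2=\langle\varphi,\Sigma\varphi\rangle,\qquad\Sigma=I+GSQG^*. \tag{6.1}$$

For a smooth operator-valued function $F$ put

$$\|F\|_{\infty,q}=\max_{k\le q}\sup_t\|F^{(k)}(t)\|,\qquad\|F\|_{2,q}^2=\sum_{k\le q}\int\|F^{(k)}(t)\|_{HS}^2dt.$$

**Lemma 1.** *For every scalar function $\theta\in L^2(d\nu)$,*

$$\|JFJ^{-1}\|\le C\|F\|_{\infty,q}, \tag{6.2}$$

$$\|\theta JFJ^{-1}\|_{HS}\le C\|\theta\|_2\|F\|_{2,q}, \tag{6.3}$$

$$\|J^{-1}[F,S]J^{-1}\|_{HS}\le C\|F\|_{2,q},\qquad\text{where }[F,S]=FS-SF. \tag{6.4}$$

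**Proof.** By Leibniz' rule, multiplication by $F^*$ has norm at most $C\|F\|_{\infty,q}$ on the Sobolev spaces of orders $0$ and $q$. Interpolation gives the same bound for the order $\gamma/2$, and duality gives (6.2).

In the frequency domain the operators in (6.3) and (6.4) have the kernels

$$\theta(\xi)\Big(\frac{S(\xi)}{S(\zeta)}\Big)^{1/2}\hat F(\xi-\zeta)\qquad\text{and}\qquad\frac{S(\zeta)-S(\xi)}{(S(\xi)S(\zeta))^{1/2}}\hat F(\xi-\zeta).$$

By the inequality $\langle a+b\rangle\le2\langle a\rangle\langle b\rangle$ and the mean value theorem, the scalar factors are at most $C|\theta(\xi)|\langle\xi-\zeta\rangle^{q}$ and $C\langle\xi\rangle^{-1}\langle\xi-\zeta\rangle^{q}$ in modulus. Squaring, integrating and applying Plancherel's theorem proves both bounds. □

**Proof of Proposition 1.** By Bernstein's inequality every derivative of $G$ is bounded by $C\sqrt P$.

Let $\varphi=\sum_le_lg_l$ with $e_l\in\mathbb C^N$ and $\sum|e_l|^2=1$. Then $\|\varphi\|_2=1$, and $\varphi=h^q\varphi_0^{(q)}$ with $\|\varphi_0\|_2\le C$. Using the first fact for $|\nu|>1/h$ and the second for $|\nu|\le1/h$, we obtain

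$$\|J\varphi\|_2^2\le Ch^\gamma. \tag{6.5}$$

Hence $\langle\varphi,\Sigma\varphi\rangle\le1+CPh^\gamma\le Cc_h$ by (6.1), (6.2) and (2.6). So the covariance matrix of the Gaussian vector $\zeta=(c_h^{-1/2}\bar Y_l)_l$ has norm at most $C$.

Next we bound the bias. Let $e$ be a unit vector, and define $\tilde g_l$ like $g_l$ from $\tilde g(y)=yg(y)$. Then

$$g_l(t)G(t)^*e=g_l(t)G(lh)^*e+h\,\tilde g_l(t)G_1(t)^*e,\qquad G_1(t)=\int_0^1G^{(1)}(lh+s(t-lh))\,ds.$$

Since $\tilde g$ is the $(q-1)$th derivative of a function in $C_c^\infty(0,1)$, the bound (6.5) holds for $\tilde g_le$ as well. After an application of $Q^{1/2}J$, the two terms on the right therefore have norms at most $C\sqrt{c_h}$ and $Ch\sqrt{c_h}$. It follows that

$$E|e^*\bar Y_l|^2-1=h\int S(\nu)|\hat g(h\nu)|^2\,e^*G(lh)Q(\nu)G(lh)^*e\,d\nu+O(hc_h).$$

If $Q$ is replaced by $I$, the first term becomes $c_he^*V(lh)e/P$. By the Cauchy–Schwarz inequality the error of this replacement is at most

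$$CPh\|\kappa\|_2\Big(\int|\nu|^{-2\gamma}|\hat g(h\nu)|^4d\nu\Big)^{1/2}\le Cc_h\sqrt h.$$

As $V/P$ is Lipschitz, we conclude that

$$\|c_h^{-1}(E\bar Y_l\bar Y_l^*-I)-V(t)/P\|\le C\sqrt h,\qquad lh\le t\le(l+1)h. \tag{6.6}$$

Let $\Phi$ be the sum in (3.1) and put $\psi_{\alpha l}=\int_{lh}^{(l+1)h}\psi_\alpha$, so that $\sum_\alpha\|\psi_{\alpha l}\|\le K_0h$. Up to an additive constant, $MRV(\psi_\alpha)$ is the quadratic form $\sum_l\zeta_l^*\psi_{\alpha l}\zeta_l$. Its variance is at most $C\sum_l\|\psi_{\alpha l}\|^2$, and these variances add up to at most $CTh$. The Cauchy–Schwarz inequality and (6.6) now give $E\Phi\le CT\sqrt h$.

The gradient of $\Phi$ with respect to $\zeta_l$ has norm at most $Ch|\zeta_l|$. The Gaussian Poincaré inequality thus yields $\operatorname{Var}\Phi\le CTh$, and Chebyshev's inequality completes the proof. □

**Proof of Theorems 2–4: achievability.** We take $h=P^{-1/\gamma}$, except in Theorem 3, where $h=P^{-\min(\beta,1/\gamma)}$. It suffices to consider horizons $T\ge1$ that are multiples of $h$.

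*Step 1: pulses.* Suppose we are given finitely many disjoint open intervals $\mathcal I_i\subset(0,B)$. Suppose also that for each $i$ we have a set $\mathcal M_i$ of transmit antennas and $|\mathcal M_i|$ coordinate functionals $\lambda_{ik}$ on $\mathbb C^{N\times N}$ such that

$$\Gamma_i(f)=\big(\lambda_{ik}(\hat R_m(f))\big)_{k,m\in\mathcal M_i}$$

is invertible on $\mathcal I_i$. Let $(\Theta_i,\Xi_i)$ be either $(I,\Gamma_i^{-1})$ or $(\Gamma_i^{-1},I)$, so that $\Xi_i\Gamma_i\Theta_i=I$.

Fix $0<s_i<|\mathcal I_i|$ and choose $\hat\phi_i\in C_c^\infty(\mathcal I_i)$ with $\sum_{n\in\mathbb Z}|\hat\phi_i(f+ns_i)|^2=1/s_i$. The functions $\phi_{ij}=\phi_i(\cdot-j/s_i)$ are then orthonormal. For $\alpha=(i,j,k)$ with $0\le j\le s_iT$ and $k\in\mathcal M_i$, define $\phi_{\alpha m}$ by $\hat\phi_{\alpha m}=(\Theta_i)_{mk}\hat\phi_{ij}$ if $m\in\mathcal M_i$, and as zero otherwise.

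*Step 2: inputs.* Put

$$w(t)=\frac B2\int_0^T\Big(\frac{\sin\pi B(t-s)}{\pi B(t-s)}\Big)^2ds.$$

This function has spectrum in $[-B,B]$ and integral $T/2$, and it satisfies $C^{-1}\langle\operatorname{dist}(t,[0,T])\rangle^{-2}\le w(t)\le1/2$. The $\phi_{\alpha m}$ are translates of finitely many Schwartz functions, so $\sum_\alpha|\phi_{\alpha m}|\le Cw$. Hence there is $c_1>0$ such that, for all complex symbols with $|a_\alpha|\le c_1$,

$$v_m=w+2\operatorname{Re}\sum_\alpha a_\alpha\phi_{\alpha m}\quad\text{satisfies}\quad0\le v_m\le2w.$$

Every nonnegative integrable function with spectrum in $[-B,B]$ equals $|u|^2$ for some $u\in L^2$ with spectrum in $[-B/2,B/2]$ (Boas [2], Theorem 7.5.1, combined with the Paley–Wiener theorem). We can therefore choose $x_m$ with $|x_m|^2=Pv_m$. This input satisfies (2.1) and the peak constraint.

*Step 3: decoding.* Let $V_1=V/P-\sum_mR_m*w$. By orthonormality and $\Xi_i\Gamma_i\Theta_i=I$,

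$$a_\alpha=\int\overline{\hat\phi_{ij}(f)}\sum_{k'}\Xi_i(f)_{kk'}\,\lambda_{ik'}(\hat V_1(f))\,df=\int_{\mathbb R}\operatorname{tr}(\psi_\alpha V_1)\,dt,$$

where $\psi_\alpha$ is the translate by $j/s_i$ of a matrix-valued Schwartz function that depends only on $(i,k)$. These functions satisfy the assumptions of Proposition 1, and $\sum_\alpha\int_{\mathbb R\setminus[0,T]}\|\psi_\alpha\|\le C$. Define

$$\hat a_\alpha=MRV(\psi_\alpha)-\int_0^T\operatorname{tr}\Big(\psi_\alpha\sum_mR_m*w\Big)dt.$$

For $T\ge h^{-1/2}$ we obtain $\sum_\alpha|\hat a_\alpha-a_\alpha|\le C_1T\sqrt h$ with probability at least $1-C/T$, whatever the symbols.

Each pair $(i,k)$ forms a stream of $n=\lfloor s_iT\rfloor+1$ symbols. As its code we take a maximal subset of $\{|a|\le c_1\}^n$ with mutual $\ell^1$-distances greater than $2C_1T\sqrt h$. On the event above, minimum distance decoding is correct in every stream.

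An $\ell^1$-ball of radius $\varrho$ in $\mathbb C^n$ has volume $(2\pi)^n\varrho^{2n}/(2n)!$. By maximality the code has at least $(Ch)^{-n}$ words. Each stream thus achieves the rate $s_i(\log(1/h)-C)$, where $s_i$ is arbitrarily close to $|\mathcal I_i|$. The decoder uses $NT/h$ linear measurements.

*Step 4: choice of the bands.* For Theorems 2 and 3 choose $r$ antennas and $r$ coordinates whose determinant does not vanish identically. Cutting $(0,B)$ at its finitely many zeros gives the intervals $\mathcal I_i$, and the lower bounds follow.

For Theorem 4 note that $r(\cdot)$ and $\tilde r(\cdot)$ are rank functions of matroids, since one frequency attains all the maxima. By Edmonds [7], the polytope defined by the rank inequalities of a matroid is the convex hull of the indicator vectors of its independent sets. Write $\gamma d/B$ as such a convex combination and divide $(0,B)$ in the same proportions. On each piece, complete the independent set to a square minor that does not vanish identically, and cut the piece at the zeros of that minor.

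In part 1 we use $\Theta_i=I$, so that each input depends only on the symbols of its own user. In part 2 the functionals are diagonal entries and we use $\Xi_i=I$, so that each stream is decoded from the coordinate of $Y$ seen by its user. □

We prepare the converse with four lemmata. Fix $\varepsilon\in(0,1/2)$, $\beta\in(0,1/\gamma]$ and $b=2q+4$. For a large number $A$, called the *level*, put $L=A^\varepsilon$. A quantity is *negligible* if it is $O(A^{-n})$ for every $n$, uniformly over the functions considered.

A function $v$ with spectrum in $[-B,B]$ satisfies $v=v*\omega$, where $\hat\omega\in C_c^\infty$ equals one on $[-B,B]$. Consequently, for $k=1,2$, a bound $|v(t)|\le a(1+|t|)^k$ on $\mathbb R$ implies

$$|v(z)|\le Ca(1+|z|)^ke^{C|\operatorname{Im}z|},\qquad z\in\mathbb C. \tag{6.7}$$

The next lemma is an inequality of Remez type.

**Lemma 2.** *Let $c,\eta>0$. For all large $A$, every entire function $u$ with $|u(z)|\le A^2e^{c|z|}$ and every probability density $\rho\le K$ on $[0,1]$ satisfy*

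$$\max_{|z|\le4}|u(z)|\le A^\eta\big(1+\|u\|_{L^2(\rho)}\big).$$

**Proof.** Let $n=\lceil\eta_1\log A\rceil$ with $\eta_1>0$. By Cauchy's estimates, the Taylor polynomial of degree $n$ approximates $u$ on $|z|\le4$ within $A^2(C/n)^n$. This is at most one for large $A$.

The closed set where $|u|\le2\|u\|_{L^2(\rho)}$ has $\rho$-measure at least $3/4$, and hence Lebesgue measure at least $3/(4K)$ in $[0,1]$. It therefore contains points $\tau_0,\dots,\tau_n\in[0,1]$ with $|\tau_i-\tau_k|\ge|i-k|/(2Kn)$. On $|z|\le4$ the moduli of the associated Lagrange polynomials add up to at most

$$\sum_{i=0}^n\frac{(10Kn)^n}{i!\,(n-i)!}\le(20eK)^n.$$

Interpolating the Taylor polynomial gives $\max_{|z|\le4}|u|\le2(20eK)^n(1+\|u\|_{L^2(\rho)})$. It remains to choose $\eta_1$ small. □

**Lemma 3.** *Let $v\in L^2$ have spectrum in $[-B,B]$ and satisfy $|v(t)|\le A^2(1+|t|)^2$. There is a trigonometric polynomial $p$ of period $\Lambda=(1+4\varepsilon)L$ with frequencies in $[-B-\varepsilon,B+\varepsilon]$ such that $v-p$ is negligible on*

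$$\mathcal R=\{z:-\varepsilon L\le\operatorname{Re}z\le(1+\varepsilon)L,\ |\operatorname{Im}z|\le2\}.$$

*Moreover, $|p(z)|\le CA^2L^2$ for $|\operatorname{Im}z|\le2$, and $p$ is real if $v$ is real.*

**Proof.** Let $w$ be the convolution of the indicator of $[-2\varepsilon L,(1+2\varepsilon)L]$ with a real Schwartz function of integral one and spectrum in $[-\varepsilon,\varepsilon]$. Put $p(z)=\sum_{k\in\mathbb Z}(vw)(z+k\Lambda)$. By Poisson's formula $p$ has the required frequencies.

For $z\in\mathcal R$ and every $n$ we have $|w(z)-1|\le C_nL^{-n}$, and $|w(z+k\Lambda)|\le C_n(|k|L)^{-n}$ for $k\ne0$. Together with (6.7) this shows that $v-p$ is negligible on $\mathcal R$. The bound on $p$ follows in the same way from the boundedness and decay of $w$. □

We now enlarge $\mathcal E$ to $\mathcal E\oplus\mathbb C^N$, extend $Q$ by the identity and set

$$H=(G,I),\qquad U=HH^*=V+I.$$

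Quantities belonging to a second input $x'$ carry a prime, and $\Delta=H'-H$. Fix $\mathcal M$ and the components $x_m$ with $m\notin\mathcal M$. Let $\mathcal X_A$ be the set of all $x$ in $L^2$ with these components, with spectrum in $[-B/2,B/2]$ and with $\max_m|x_m(t)|\le A(1+|t|)$.

**Lemma 4.** *There is a constant $c_0$, independent of $\varepsilon$, with the following property. For all large $A$ the set $\mathcal X_A$ has a partition into at most*

$$\exp\big((r(\mathcal M)B\beta+c_0\varepsilon)L\log A^2\big)$$

*cells such that any $x,x'$ in the same cell satisfy, on $[0,L]$ and for $0\le k\le q$,*

$$\|U^{-1/2}H^{(k)}\|\le L, \tag{6.8}$$

$$\|U^{-1/2}\Delta^{(k)}\|\le L^{-b}, \tag{6.9}$$

$$\|U^{-1/2}(V'-V)^{(k)}U^{-1/2}\|\le L^{-b}A^{-\beta}. \tag{6.10}$$

**Proof.** We use the volume bound for coverings in the following form. Suppose a set in a seminormed space lies in a ball of radius $\varrho$, and within distance $\eta\le\varrho$ of an affine space of real dimension $d$. Then it can be divided into at most $(9\varrho/\eta)^d$ parts of diameter at most $4\eta$.

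By (D) and (6.7), delays $|\tau|>\varepsilon L/2$ make a negligible contribution to all integrals below.

*Step 1: proof of (6.8).* Let $t\in[0,L]$, let $e$ be a unit vector, and put $\rho_m=e^*R_me$ and $x_m^\sharp(s)=\max_{|z|\le3}|x_m(s+z)|$. Consider an interval $[j,j+1]$ that meets $\{|\tau|\le\varepsilon L/2\}$ and on which $\rho_m$ has positive mass. By (D), the normalised restriction of $\rho_m$ to it is bounded by $K$. By (6.7), Lemma 2 applies to $u(z)=x_m(t-j-z)$ with $\eta=\varepsilon/4$. This gives

$$\int_j^{j+1}\rho_m(\tau)(1+x_m^\sharp(t-\tau))^2d\tau\le CL^{1/2}\int_j^{j+1}\rho_m(\tau)(1+|x_m(t-\tau)|^2)\,d\tau.$$

Summing over $j$ and $m$ we obtain, for large $A$,

$$\sum_m\int_{|\tau|\le\varepsilon L/2}\rho_m(\tau)(1+x_m^\sharp(t-\tau))^2d\tau\le L\,e^*U(t)e. \tag{6.11}$$

We have $\|G^{(k)}(t)^*e\|^2=\sum_m\int\rho_m(\tau)|x_m^{(k)}(t-\tau)|^2d\tau$ and $|x_m^{(k)}|\le k!\,x_m^\sharp$. Since $U\succeq I$, it follows that $\|U^{-1/2}H^{(k)}\|\le C\sqrt L$, which proves (6.8). Leibniz' rule then yields

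$$\|U^{-1/2}V^{(k)}U^{-1/2}\|\le CL^2. \tag{6.12}$$

*Step 2: a coarse partition.* For each $m$ and each integer $i\in[-\varepsilon L+2,(1+\varepsilon)L-2]$, let $w_{mi}$ be the power of two with

$$w_{mi}/2<1+\max_{|z|\le2}|x_m(i+z)|\le w_{mi}.$$

These numbers divide $\mathcal X_A$ into at most $(C\log A)^{CL}$ classes. Each class lies in the unit ball of the seminorm

$$y\mapsto\max_{m,i}\ w_{mi}^{-1}\max_{|z|\le2}|y_m(i+z)|.$$

By Lemma 3 it is at negligible distance from a space of real dimension at most $c_2L$, where $c_2$ depends only on $M$ and $B$. Applying the volume bound with $\eta=L^{-b-1}$, we obtain altogether at most $\exp(c_3\varepsilon L\log A)$ *coarse cells* for large $A$. Here $c_3$ does not depend on $\varepsilon$.

Let $x,x'$ lie in one coarse cell, and let $s\in[-\varepsilon L/2,L+\varepsilon L/2]$. Cauchy's estimates on the disc around the integer nearest to $s$ give

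$$|(x_m'-x_m)^{(k)}(s)|\le CL^{-b-1}(1+x_m^\sharp(s)).$$

By (6.11) the left side of (6.9) is then at most $CL^{-b-1/2}$, which proves (6.9). The case $k=0$ shows that $U/4\preceq U'\preceq4U$ on $[0,L]$.

*Step 3: a fine partition.* In each coarse cell fix one element, with matrix $U_0$, and consider the seminorm

$$F\mapsto\max_{k\le q}\sup_{[0,L]}\|U_0^{-1/2}F^{(k)}U_0^{-1/2}\|.$$

By (6.12) and Step 2, the functions $V$ of the cell lie in a ball of radius $CL^2$.

Apply Lemma 3 to $|x_m|^2$ for $m\in\mathcal M$, and call the resulting real polynomials $p_m$. Since $U_0\succeq I$, the function $V$ is at negligible distance from

$$\sum_{m\notin\mathcal M}R_m*|x_m|^2+\sum_{m\in\mathcal M}R_m*p_m.$$

The first sum is fixed. The second is a Hermitian trigonometric polynomial, so it is determined by its coefficients at the frequencies $f\ge0$. The coefficient at $f$ lies in the span of the $\hat R_m(f)$, $m\in\mathcal M$. These functions therefore lie in an affine space of real dimension

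$$d\le2r(\mathcal M)\big((B+\varepsilon)\Lambda+1\big).$$

The volume bound with $\eta=L^{-b}A^{-\beta}/16$ divides the coarse cell into at most $(CL^{b+2}A^\beta)^d$ parts. On each of them (6.10) holds, because $U_0\preceq4U$. Multiplying the counts from Steps 2 and 3 proves the lemma. □

Next we attach a label to every input. Let $P$ be large and put

$$A_0=P^{1/(2-2\varepsilon)},\qquad\ell=A_0^\varepsilon,\qquad\text{so that }A_0^2=P\ell^2.$$

For $T\ge\ell$ let $t_j=j(\ell-1)-1$, where $0\le j<\lceil(T+1)/(\ell-1)\rceil$. Choose smooth functions $\chi_j$ supported in $[t_j,t_j+\ell]$, with $\|\chi_j\|_{\infty,q}\le C$, such that $\chi=\sum_j\chi_j$ equals one on $[0,T]$. Set

$$a_j=\max_m\sup_t\frac{|x_m(t)|}{1+|t-t_j|},\qquad A_{(j)}=2^{i_j}A_0,$$

where $i_j\ge0$ is the least integer with $A_{(j)}\ge a_j$. The *label* of $x$ records, for each $j$, the number $i_j$ and the cell of $x(t_j+\cdot)$ in the partition of Lemma 4 at level $A_{(j)}$. The fixed components are shifted accordingly.

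**Lemma 5.** *For large $P$, let $x$ and $x'$ have the same label. Then $D=\Sigma^{-1/2}(\Sigma'-\Sigma)\Sigma^{-1/2}$ satisfies $\|D\|\le1/2$, and $D=D_0+D_1$ with*

$$\|D_0\|_{HS}^2\le CT,\qquad\|D_1\|^2\le CP^{-\beta}.$$

*If $\beta=1/\gamma$, then also $\|D_1\|_{HS}^2\le CT$.*

**Proof.** Put $\bar H=(H+H')/2$ and

$$F_1=\chi\,\Delta^*U^{-1}H,\qquad F_2=\chi\,H^*U^{-1}\Delta\bar H^*U^{-1}H,\qquad F_3=\chi\,H^*U^{-1}(V'-V)U^{-1}H.$$

Since $\Delta\bar H^*+\bar H\Delta^*=V'-V$, we have $F_3=F_2+F_2^*$. Since $HH^*=U$, we also have

$$F_1H^*=\Delta^*,\qquad F_1^*\bar H^*=F_2H^*\qquad\text{on }[0,T]. \tag{6.13}$$

Consider a block $[t_j,t_j+\ell]$ of level $A$, so that $L=A^\varepsilon\ge\ell$. By (6.12) we have $\|U^{1/2}(U^{-1})^{(k)}U^{1/2}\|\le CL^{2k}$ on this block. Leibniz' rule, (6.8)–(6.10) and $b=2q+4$ then give, for $k\le q$,

$$\|F_1^{(k)}\|_{HS}+\|F_2^{(k)}\|_{HS}\le CL^{-1},\qquad\|F_3^{(k)}\|_{HS}\le CL^{-2}A^{-\beta}. \tag{6.14}$$

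We may use Hilbert–Schmidt norms here because every term has rank at most $N$.

By (6.1) and (A) we have $\Sigma\succeq I$ and $HSH^*\preceq C\Sigma$. Together with (6.2), (6.13) and (6.14) this yields

$$\|JH^*\Sigma^{-1/2}\|\le C,\qquad\|J\Delta^*\Sigma^{-1/2}\|\le C/\ell,\qquad\|J\bar H^*\Sigma^{-1/2}\|\le C. \tag{6.15}$$

Moreover,

$$\Sigma'-\Sigma=H'SQH'^*-HSQH^*=\Delta SQ\bar H^*+\bar HSQ\Delta^*.$$

Hence $\|D\|\le C/\ell\le1/2$ for large $P$.

By (6.13),

$$\Delta SQ\bar H^*=X+HSF_2H^*,\qquad X=HF_1^*S(Q-I)\bar H^*+H[F_1^*,S]\bar H^*.$$

Adding the adjoint we arrive at

$$\Sigma'-\Sigma=\big(X+X^*+H[F_2^*,S]H^*\big)+HSF_3H^*.$$

Let $D_0$ and $D_1$ be the bracket and the last term, each multiplied on both sides by $\Sigma^{-1/2}$. We use (6.15) for the outer factors, (6.3) with $\theta=\kappa$ for the terms containing $Q-I$, and (6.4) for the commutators. This gives

$$\|D_0\|_{HS}\le C(\|F_1\|_{2,q}+\|F_2\|_{2,q})\le C\sqrt T.$$

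Likewise (6.2) gives $\|D_1\|\le C\|F_3\|_{\infty,q}\le CA_0^{-\beta}\le CP^{-\beta/2}$.

Finally, let $\beta=1/\gamma$. Write $F_3=\sum_AF_{3,A}$, where $F_{3,A}$ is defined with the sum of the $\chi_j$ of level $A$ in place of $\chi$. Let $\theta$ be the indicator of $\{|\nu|\le A^{2/\gamma}\}$. By (6.3) and (6.15),

$$\|\theta JF_{3,A}H^*\Sigma^{-1/2}\|_{HS}\le CA^{1/\gamma}\|F_{3,A}\|_{2,q}.$$

For the remaining frequencies we use $\Sigma\succeq I$, and the bound $\|H(t)\|\le CAL$ on blocks of level $A$:

$$\|(1-\theta)JF_{3,A}H^*\Sigma^{-1/2}\|_{HS}\le\Big(\int(1-\theta)S\,d\nu\int\|F_{3,A}H^*\|_{HS}^2\,dt\Big)^{1/2}\le CA^{1/\gamma}L\|F_{3,A}\|_{2,q}.$$

By (6.14) both bounds are at most $CA^{-\varepsilon}\sqrt T$. Summing over $A=2^iA_0$ and using (6.15) once more gives $\|D_1\|_{HS}\le C\sqrt T$. □

**Proof of Theorems 2–4: converse.** We take $\beta=1/\gamma$ when all of $Y$ is observed. In Theorem 3 we may assume $\beta<1/\gamma$, since otherwise the bound follows from Theorem 2.

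*Step 1: inputs with the same label.* The Kullback–Leibler divergence of the output law for $x'$ from that for $x$ equals $\sum_k(\mu_k-\log(1+\mu_k))$, where the $\mu_k$ are the eigenvalues of $D$. As $|\mu_k|\le1/2$, it is at most $\|D\|_{HS}^2$, which is at most $CT$ for $\beta=1/\gamma$.

In the setting of Theorem 3, $D$ is replaced by its compression to the span of the functions $\Sigma^{1/2}\varphi_i$. This space has dimension at most $NP^\beta T$. The divergence is then at most $2\|D_0\|_{HS}^2+2NP^\beta T\|D_1\|^2\le CT$.

In both cases, the mutual information between input and observation, given the label, is at most $CT$.

*Step 2: entropy of the label.* From $x_m=x_m*\omega$ we get $|x_m(t)|^2\le C\int|x_m(s)|^2\langle t-s\rangle^{-2}ds$. Hence

$$\sum_ja_j^2\le C\sum_{m,j}\int|x_m(s)|^2\langle s-t_j\rangle^{-2}ds\le CPT.$$

Since $4^{i_j}\le1+4a_j^2/A_0^2$, it follows that

$$\sum_j4^{i_j}\le\frac T\ell\Big(1+\frac C\ell\Big)+2.$$

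Give each label the weight $\prod_j2^{-i_j-1}/n_j$, where $n_j$ is the number of cells in the partition used for block $j$. These weights add up to at most one. The entropy of the label is therefore bounded by the largest value of minus the logarithm of the weight. With $\Pi=r(\mathcal M)B\beta+c_0\varepsilon$ and $P$ large, this value is at most

$$\sum_j\Big((i_j+1)\log2+\Pi A_{(j)}^\varepsilon\log A_{(j)}^2\Big)\le(\Pi+\varepsilon)\,\ell\log A_0^2\,\sum_j4^{i_j}.$$

*Step 3: conclusion.* The label is a function of the input. The mutual information is thus at most the entropy of the label plus $CT$, uniformly in the fixed components $x_m$, $m\notin\mathcal M$. By Fano's inequality, any rate $\mathsf R$ that the antennas in $\mathcal M$ can achieve, even when the other inputs are revealed to the decoder, satisfies

$$\mathsf R\le\frac{\Pi+\varepsilon}{1-\varepsilon}\Big(1+\frac C\ell\Big)\log P+C.$$

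Letting first $P\to\infty$ and then $\varepsilon\to0$ gives the upper bound $r(\mathcal M)B\beta$ for the pre-log. With $\mathcal M=\{1,\dots,M\}$ this proves Theorems 2 and 3. With general $\mathcal M$ it proves part 1 of Theorem 4.

In part 2, the error probability of each user depends only on the law of that user's coordinate of $Y$. We may therefore replace $\Omega_m$ and $R_m$ by their diagonal parts, which preserves (A) and (D). If the users in $\mathcal N$ pool their observations, we obtain a single-user channel whose rank (2.3) is $\tilde r(\mathcal N)$. Theorem 2 then bounds their total pre-log by $\tilde r(\mathcal N)B/\gamma$. □
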